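\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osig}{\overline{\sigma}}
\newcommand{\usig}{\underline{\sigma}}

\begin{document}

\title{\textbf{A short proof of Song's theorem on $G$-martingales with finite variation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Song proved that a non-increasing $G$-martingale equal to $\int_0^t\eta_sds$, with $\eta\in M^1_G(0,T)$, must vanish, and deduced that a generalized $G$-It\^o process has only one decomposition. We give a short proof of both results. The main step is to delete from a cylinder random variable the increments of the $G$-Brownian motion on a time set of small measure, and then to apply the tower property. This takes the place of the volatility perturbations, the weak convergence argument and the martingale approximation theorem used in the earlier proofs. The vanishing theorem is obtained without assuming non-degeneracy.
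\end{abstract}

\textbf{MSC-classification}: 60G44, 60G48, 60G65

\section{Introduction}

Peng's $G$-expectation \cite{Peng07,Peng10} is a sublinear expectation $\E$ on the space of continuous paths. Under $\E$, the canonical process $B$ is a Brownian motion whose volatility is only known to lie in an interval $[\usig,\osig]$. When $\usig<\osig$, a martingale for $\E$ can decrease without being constant, as $\langle B\rangle_t-\osig^2t$ does. Such processes are a basic part of the theory: by Soner, Touzi and Zhang \cite{STZ11} and Song \cite{Song11a}, for $\xi\in L^p_G(\Omega_T)$ with $p>1$,
\[
\E_t[\xi]=\E[\xi]+\int_0^tZ_sdB_s+K_t,
\]
where $K$ is a non-increasing $G$-martingale. Allowing a drift as well leads to the generalized $G$-It\^o processes
\begin{equation}\label{ito}
u_t=u_0+\int_0^t\eta_sds+\int_0^t\zeta_sdB_s+K_t,\qquad \eta\in M^1_G(0,T),\ \zeta\in H^1_G(0,T).
\end{equation}
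Two terms in (\ref{ito}) have finite variation, so classical semimartingale theory does not tell us whether $u$ determines $\eta$.

Song \cite{Song12} separated integrals against $ds$ from integrals against $d\langle B\rangle_s$ by testing them with rapidly oscillating functions of time. Peng and Song \cite{PS15} separated $\int_0^t\eta_sds$ from non-increasing $G$-martingales for $\eta$ in a subspace of $M^p_G(0,T)$, $p>1$. The general case is the main theorem of Song \cite[Theorem 3.6]{Song19}:
\begin{center}
If $K_t=\int_0^t\eta_sds$, $\eta\in M^1_G(0,T)$, is a non-increasing $G$-martingale, then $K\equiv0$.
\end{center}
The uniqueness of (\ref{ito}) follows \cite[Theorem 3.10]{Song19}, and is applied there to $G$-Sobolev spaces.

The proof in \cite{Song19} assumes $0<\usig<\osig$ and works with the laws that represent $\E$. It first reduces to a feedback volatility with values strictly inside $[\usig,\osig]$, by a density lemma from \cite{Song12}. On the first part of each cell of a fine grid, the volatility is changed so that $K$ hardly moves; this uses an approximation theorem for non-increasing $G$-martingales \cite[Theorem 5.4]{Song11b}. On the rest of the cell, it is changed again to restore the integrated variance. Finally, the perturbed laws are shown to converge weakly to the original one. Recently Song \cite{Song26} extended the uniqueness to a larger class of drifts, using the same construction.

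In this paper we replace that construction by an elementary fact. If $A$ is a finite union of time intervals and $\xi\in L^1_G(\Omega_T)$, then
\begin{equation}\label{idea}
\E\Big[\xi+\int_AdM_s\Big]\longrightarrow\E[\xi]\quad\text{as }|A|\to0,\quad\text{uniformly over all $G$-martingales }M.
\end{equation}
Indeed, $\xi$ is close to a cylinder variable that does not involve the increments of $B$ on $A$, and for such a variable the two expectations are equal. Since (\ref{idea}) puts no bound on $M$, we may take $\xi=-K_T$ and $M=K/\alpha$, where $A$ occupies a small fraction $\alpha$ of each cell of a fine grid. When $K$ is a time integral as above, $\xi$ and $\int_AdM_s$ almost cancel, and so $\E[-K_T]=0$.

These sets $A$, and the averaging of time integrals over them (Lemma \ref{average}), come from \cite{Song12,Song19}. The ingredient that is, to our knowledge, new is (\ref{idea}), stated as Lemma \ref{delete}. Both lemmas are proved in full from the basic properties of $\E_t$.

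Section 2 fixes notation and lists the standard facts we need. Section 3 proves the two theorems of \cite{Song19}, as Theorem \ref{main} and Theorem \ref{unique}. Section 4 shows that the same proof gives the uniqueness theorem of \cite{Song26}.

\section{Definitions and notations for the $G$-expectation}

We follow \cite[Chapter III]{Peng10}. Fix $T>0$ and $0\le\usig\le\osig<\infty$, and put $G(a)=\frac12(\osig^2a^+-\usig^2a^-)$. Let $B$ be the canonical process on $\Omega_T=C_0([0,T];\R)$. We write $L_{ip}(\Omega_t)$ for the space of cylinder variables $\varphi(B_{s_1},\dots,B_{s_l})$, where $s_1,\dots,s_l\le t$ and $\varphi$ is bounded and Lipschitz.

For a single increment, $\E[\varphi(B_t-B_s)]=v(t-s,0)$, where $v$ is the viscosity solution of $\partial_tv=G(\partial_x^2v)$, $v(0,\cdot)=\varphi$. Several increments are integrated out one at a time, beginning with the last. That is, let $0=t_0<\dots<t_m=T$, $\Delta_kB=B_{t_k}-B_{t_{k-1}}$, and let $\psi_m$ be bounded and Lipschitz on $\R^m$. Then
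\begin{equation}\label{recursion}
\begin{split}
\E_{t_k}[\psi_m(\Delta_1B,\dots,\Delta_mB)]&=\psi_k(\Delta_1B,\dots,\Delta_kB),\quad\text{where}\\
\psi_{k-1}(x_1,\dots,x_{k-1})&=\E[\psi_k(x_1,\dots,x_{k-1},\Delta_kB)],
\end{split}
\end{equation}
and $\E=\E_0$.

Let $L^p_G(\Omega_t)$ be the completion of $L_{ip}(\Omega_t)$ for the norm $\E[|\cdot|^p]^{1/p}$, and write $\|X\|=\E[|X|]$. The operator $\E_t$ extends to a monotone, subadditive and positively homogeneous map from $L^1_G(\Omega_T)$ to $L^1_G(\Omega_t)$. In particular, $|\E[X]-\E[Y]|\le\|X-Y\|$. For $s\le t$, $X\in L^1_G(\Omega_t)$ and $Y\in L^1_G(\Omega_T)$,
\begin{equation}\label{tower}
\E_s[\E_t[Y]]=\E_s[Y],\qquad \E_t[X+Y]=X+\E_t[Y].
\end{equation}

\begin{definition}
A $G$-martingale is a process $M$ such that $M_t\in L^1_G(\Omega_t)$ and $\E_s[M_t]=M_s$ for $0\le s\le t\le T$.
\end{definition}

A positive multiple of a $G$-martingale is again a $G$-martingale.

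\begin{definition}
A step process has the form $\sum_{k=1}^m\xi_k1_{(t_{k-1},t_k]}$ with $\xi_k\in L_{ip}(\Omega_{t_{k-1}})$. The spaces $M^1_G(0,T)$ and $H^1_G(0,T)$ are the completions of the step processes for the norms $\E[\int_0^T|\eta_s|ds]$ and $\E[(\int_0^T|\eta_s|^2ds)^{1/2}]$ respectively.
\end{definition}

We call $A\subset(0,T]$ \emph{elementary} if it is a finite union of disjoint deterministic intervals $(a_i,b_i]$. Its Lebesgue measure is $|A|$, and for any process $X$ we put
\[
X(A)=\int_AdX_s=\sum_i(X_{b_i}-X_{a_i}).
\]
The basic estimate for the It\^o integral, with integrand $1_A$, reads $\E[|B(A)|^2]\le\osig^2|A|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\|B(A)\|\le\osig\sqrt{|A|}.
\end{equation}

The next theorem will only be used for routine pathwise steps after Theorem \ref{main}.

\begin{theorem}\label{rep}
(\cite{DHP11}) Let $W$ be a standard Brownian motion, and let $\mathcal P$ be the set of laws of $\int_0^\cdot h_sdW_s$, where $h$ is progressively measurable with values in $[\usig,\osig]$. Then $\E[X]=\sup_{P\in\mathcal P}E_P[X]$ for all $X\in L^1_G(\Omega_T)$.
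\end{theorem}

Relations between random variables are understood quasi-surely, that is, almost surely under each $P\in\mathcal P$. Under each such $P$, the integral $\int_0^t\zeta_sdB_s$, $\zeta\in H^1_G(0,T)$, is the usual It\^o integral, and $\usig^2dt\le d\langle B\rangle_t\le\osig^2dt$.

\section{Main results}

We begin with the precise form of (\ref{idea}).

\begin{lemma}\label{delete}
Let $\xi\in L^1_G(\Omega_T)$ and $\varepsilon>0$. There is $\delta>0$ such that
\[
\big|\E[\xi+M(A)]-\E[\xi]\big|\le\varepsilon
\]
for every elementary set $A$ with $|A|\le\delta$ and every $G$-martingale $M$.
\end{lemma}

\begin{proof}
Choose $X=\varphi(B_{s_1},\dots,B_{s_l})\in L_{ip}(\Omega_T)$ with $\|\xi-X\|\le\varepsilon/4$, and let $C$ be a Lipschitz constant of $\varphi$. Delete the increments of $B$ on $A$ by setting
\[
X^A=\varphi\big(B((0,s_1]\setminus A),\dots,B((0,s_l]\setminus A)\big).
\]
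By (\ref{small}),
\[
\|X-X^A\|\le C\sum_{j=1}^l\|B(A\cap(0,s_j])\|\le Cl\osig\sqrt{|A|}.
\]
Choose $\delta>0$ with $Cl\osig\sqrt\delta\le\varepsilon/4$. Then $\|\xi-X^A\|\le\varepsilon/2$ whenever $|A|\le\delta$, so it is enough to prove
\begin{equation}\label{exact}
\E[X^A+M(A)]=\E[X^A].
\end{equation}

Take a partition $0=t_0<\dots<t_m=T$ containing the $s_j$ and the endpoints of the intervals of $A$. Let $I=\{k:(t_{k-1},t_k]\subset A\}$, and set
\[
Y_k=\E_{t_k}[X^A],\qquad S_k=Y_k+M(A\cap(0,t_k])\in L^1_G(\Omega_{t_k}).
\]
We have $X^A=\psi_m(\Delta_1B,\dots,\Delta_mB)$, where $\psi_m$ does not depend on the variables $x_i$, $i\in I$. The functions $\psi_k$ in (\ref{recursion}) inherit this property, so $Y_k=Y_{k-1}$ for $k\in I$. Hence
\[
S_k-S_{k-1}=
\begin{cases}
M_{t_k}-M_{t_{k-1}}&\text{if }k\in I,\\
Y_k-Y_{k-1}&\text{if }k\notin I.
\end{cases}
\]
In both cases $\E_{t_{k-1}}[S_k-S_{k-1}]=0$, and (\ref{tower}) gives $\E[S_k]=\E[S_{k-1}]$. Thus $\E[S_m]=\E[S_0]$, which is (\ref{exact}).
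\end{proof}

For $\alpha\in(0,1)$ and $n\ge1$, let
\[
A_{n,\alpha}=\bigcup_{i=0}^{n-1}\Big(\frac{iT}{n},\frac{(i+\alpha)T}{n}\Big],\qquad\text{so that }|A_{n,\alpha}|=\alpha T.
\]
The following lemma of Riemann--Lebesgue type is Step 2 in the proof of \cite[Theorem 3.6]{Song19}; the case $\alpha=1/2$ goes back to \cite{Song12}.

\begin{lemma}\label{average}
Let $R_t=\int_0^t\eta_sds$ with $\eta\in M^1_G(0,T)$. Then
\begin{equation}\label{avg}
\lim_{n\to\infty}\big\|\alpha^{-1}R(A_{n,\alpha}\cap(0,t])-R_t\big\|=0\qquad\text{for all }\alpha\in(0,1),\ t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
The variable inside the norm is $\int_0^tw_n(s)\eta_sds$, where $w_n=\alpha^{-1}1_{A_{n,\alpha}}-1$. We have $|w_n|\le\alpha^{-1}$, and $w_n$ has integral zero over each cell $(iT/n,(i+1)T/n]$. So its integral over any fixed interval tends to zero, which proves (\ref{avg}) for step processes. For general $\eta$ and any step process $\eta'$, it follows that
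\[
\limsup_{n\to\infty}\Big\|\int_0^tw_n(s)\eta_sds\Big\|\le\alpha^{-1}\E\Big[\int_0^T|\eta_s-\eta'_s|ds\Big].
\]
The right side can be made arbitrarily small.
\end{proof}

\begin{theorem}\label{main}
If $\eta\in M^1_G(0,T)$ and $K_t=\int_0^t\eta_sds$ is a non-increasing $G$-martingale, then $K\equiv0$.
\end{theorem}

\begin{proof}
Let $\varepsilon>0$. Take $\delta$ from Lemma \ref{delete} for $\xi=-K_T$, and fix $\alpha\in(0,1)$ with $\alpha T\le\delta$. That lemma, with $M=\alpha^{-1}K$, gives
\[
\E[-K_T]\le\varepsilon+\E\big[\alpha^{-1}K(A_{n,\alpha})-K_T\big]\qquad\text{for all }n.
\]
The last term tends to zero by Lemma \ref{average}. Hence $\E[-K_T]\le0$. Since $0\le-K_t\le-K_T$, we get $K\equiv0$.
\end{proof}

The case of integrals against $\langle B\rangle$ follows by the comparison used in \cite[Corollary 3.7]{Song19}.

\begin{corollary}\label{bracket}
Suppose $\usig>0$. If $\eta\in M^1_G(0,T)$ and $K_t=\int_0^t\eta_sd\langle B\rangle_s$ is a non-increasing $G$-martingale, then $K\equiv0$.
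\end{corollary}

\begin{proof}
Since $K$ is non-increasing and $d\langle B\rangle_t\ge\usig^2dt$, quasi-surely $\eta_t\le0$ for almost every $t$. Thus $L_t=\int_0^t\eta_sds$ satisfies
\[
\osig^2(L_t-L_s)\le K_t-K_s\le\usig^2(L_t-L_s)\le0,\qquad s\le t.
\]
Applying $\E_s$ to the last two inequalities gives $\E_s[L_t-L_s]=0$. So $L\equiv0$ by Theorem \ref{main}, and the display gives $K\equiv0$.
\end{proof}

We turn to the uniqueness of the decomposition (\ref{ito}). The pointwise inequality (\ref{point}) below is taken from the proof of \cite[Theorem 4.3]{Song26}.

\begin{theorem}\label{unique}
Let $\zeta\in H^1_G(0,T)$, $\eta\in M^1_G(0,T)$, and let $K,L$ be non-increasing $G$-martingales such that
\[
\int_0^t\zeta_sdB_s+\int_0^t\eta_sds+K_t=L_t,\qquad t\in[0,T].
\]
Then both integrals vanish identically and $K=L$. Moreover $\eta=0$ in $M^1_G(0,T)$, and, if $\usig>0$, $\zeta=0$ in $H^1_G(0,T)$.
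\end{theorem}

\begin{proof}
\textbf{Step 1.} Under each $P\in\mathcal P$, the process $\int_0^t\zeta_sdB_s$ is a continuous local martingale with finite variation. It therefore vanishes, as does its quadratic variation $\int_0^t\zeta_s^2d\langle B\rangle_s$. If $\usig>0$, this gives $\zeta=0$. In all cases $R:=L-K$ equals $\int_0^\cdot\eta_sds$, so it satisfies (\ref{avg}).

\textbf{Step 2.} We show that (\ref{avg}) forces $R=L-K$ to vanish. For an elementary set $A$, both $K(A)$ and $L(A)$ are non-positive, so $R(A)^+\le-K(A)$. Hence
\begin{equation}\label{point}
R_t^++\alpha^{-1}K(A)\le R_t^+-\alpha^{-1}R(A)^+\le|R_t-\alpha^{-1}R(A)|.
\end{equation}
Fix $t$ and $\varepsilon>0$. Take $\delta$ from Lemma \ref{delete} for $\xi=R_t^+$, and fix $\alpha\in(0,1)$ with $\alpha T\le\delta$. With $M=\alpha^{-1}K$, that lemma and (\ref{point}) give
\[
\E[R_t^+]\le\varepsilon+\big\|R_t-\alpha^{-1}R(A_{n,\alpha}\cap(0,t])\big\|\qquad\text{for all }n.
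\]
Letting $n\to\infty$ and then $\varepsilon\to0$, we get $R_t^+=0$. Exchanging $K$ and $L$ gives $R_t^-=0$.

\textbf{Step 3.} We now have $K=L$ and $\int_0^t\eta_sds=0$ for each $t$. By continuity, the latter holds quasi-surely for all $t$ at once. Differentiating in $t$ gives $\int_0^T|\eta_s|ds=0$ quasi-surely, that is, $\eta=0$.
\end{proof}

\begin{remark}
1) The proof of Theorem \ref{main} uses $B$ only through (\ref{recursion})--(\ref{small}). It therefore applies without change to a $d$-dimensional $G$-Brownian motion, degenerate or not, with $\osig^2=\E[|B_1|^2]$.

2) The hypothesis $\eta\in M^1_G(0,T)$ enters through Lemma \ref{average}, and absolute continuity of the paths cannot replace it. For $\usig<\osig$, the non-increasing $G$-martingale $\langle B\rangle_t-\osig^2t$ is nonzero and has Lipschitz paths.

3) Corollary \ref{bracket} fails when $0=\usig<\osig$, because $-\langle B\rangle$ is then a nonzero non-increasing $G$-martingale.
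\end{remark}

\section{Application: uniqueness of predictable decompositions}

Song \cite{Song26} studies continuous processes $R$ with $R_0=0$, $R_t\in L^1_G(\Omega_t)$ and total variation of finite upper expectation. Such a process is \emph{predictable in the oscillatory sense} exactly when it satisfies (\ref{avg}); see \cite[Proposition 3.1 and Definition 3.2]{Song26}. For $0<\usig<\osig$, he shows that this class is strictly larger than the class of $M^1_G$ time integrals. He also proves that a decomposition into a predictable process and a continuous non-increasing $G$-martingale is unique \cite[Theorem 5.1]{Song26}. The argument of Section 3 gives this uniqueness for all $0\le\usig\le\osig$.

\begin{theorem}
Let $U,V$ be processes with values in $L^1_G(\Omega_T)$, each satisfying (\ref{avg}) in place of $R$. Let $K,L$ be non-increasing $G$-martingales. If $U+K=V+L$, then $U_t=V_t$ and $K_t=L_t$ for every $t\in[0,T]$.
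\end{theorem}

\begin{proof}
By the triangle inequality, $R=U-V=L-K$ satisfies (\ref{avg}). Step 2 in the proof of Theorem \ref{unique} gives $R_t=0$ for every $t$.
\end{proof}

\renewcommand{\refname}{\large References}
\end{document}
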